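\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\lc}{\mathord{\sqcap}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mon}{Mon}

\begin{document}

\title[The V\'amos fan and tropical ideals]{No weighting of the V\'amos fan comes from a tropical ideal}
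\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma and Rinc\'on found a Bergman fan that is not the variety of a tropical ideal when its maximal cones have weight one, and asked whether other weights could make it so. We show that they cannot: if a matroid has a V\'amos minor, then its Bergman fan is not the variety of a tropical ideal even as a set. This follows from an analogue for tropical ideals of the Ingleton--Main lemma on algebraic matroids. In weight one, we prove that every matroid whose Bergman fan is the variety of a tropical ideal satisfies Ingleton's inequality.
\end{abstract}

\maketitle

\section{Introduction}

The supports of the polynomials in an ideal over a field determine a matroid on the set of monomials. Maclagan and Rinc\'on \cite{MR} turned the valuated form of this property into the definition of a \emph{tropical ideal}. Many tropical ideals do not come from any field. Nevertheless each has a variety, which is a finite polyhedral complex, and the top-dimensional part of this complex is balanced for intrinsically defined weights \cite{MR2}.

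Draisma and Rinc\'on \cite[Theorem 5.2]{DR} gave the first balanced complex that does not arise in this way. They proved that if the Bergman fan $\B(M\oplus N)$, with all weights $1$, is the variety of a tropical ideal, then the matroids $M$ and $N$ have a tensor product. By a theorem of Las Vergnas \cite{LV}, this excludes $\B(V_8\oplus U_{2,3})$, where $V_8$ is the V\'amos matroid. B\'erczi et al.\ \cite{Coupling,Skew} later showed that a matroid having a tensor product with $U_{2,3}$ satisfies Ingleton's inequality, so $V_8$ may be replaced here by any matroid violating that inequality. Anderson \cite{And} proved that $\B(M)$ with all weights $1$ is the variety of a tropical ideal exactly when $M$ has symmetric powers of all degrees. Recently Nakajima \cite{Nak} showed that $V_8$ has no second symmetric power, which excludes $\B(V_8)$ itself in weight $1$.

All of these results need the weights to be $1$. That hypothesis forces the saturated ideal to contain the circuits of the matroid as linear polynomials, and the contradiction is then found in degree two. With larger weights the ideal need not contain any polynomial of low degree. The following question, raised for $V_8\oplus U_{2,3}$ in \cite[Section 6]{DR}, is therefore untouched by them.

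\begin{question}\label{que:support}
Is every Bergman fan, as a set, the variety of a tropical ideal?
\end{question}

For tropicalisations of classical ideals the answer is negative. Yu \cite{Yu} showed that the matroid must then be algebraic, and $V_8$ is not, by the lemma of Ingleton and Main \cite{IM}. That argument relies on prime ideals and field extensions. We prove a version of the lemma that needs neither.

Say that two flats $A,B$ of a matroid \emph{meet after projection} if there is a set $C$ with
\[
\rk(A\cup B\cup C)=\rk(A\cup B)+\rk(C)
\quad\text{and}\quad
\cl(A\cup C)\cap\cl(B\cup C)\neq\cl(C).
\]
Say that they \emph{meet in an extension} if the matroid has a single-element extension in which the new element is not a loop and lies in the closures of both $A$ and $B$.

\begin{maintheorem}
Let $M$ be a loopless matroid, and let $I$ be a tropical ideal with $V(I)=\B(M)$ as sets.
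\begin{enumerate}
\item In every loopless minor of $M$, any two flats that meet after projection meet in an extension.
\item If all weights of $V(I)$ are $1$, then any two flats $A,B$ of $M$ with $\rk(A)+\rk(B)>\rk(A\cup B)$ meet in an extension, and $M$ satisfies Ingleton's inequality.
\end{enumerate}
In particular, $M$ has no minor isomorphic to $V_8$. Thus neither $\B(V_8)$ nor $\B(V_8\oplus U_{2,3})$ is the variety of a tropical ideal for any choice of weights.
\end{maintheorem}

Part (1) answers Question~\ref{que:support}, and removes the weight hypothesis from the examples of both \cite{DR} and \cite{Nak}. To our knowledge, it gives the first balanced fan whose support is not the variety of a tropical ideal. Part (2) extends Nakajima's non-realisability result from $V_8$ to every matroid that violates Ingleton's inequality, with no need for a summand $U_{2,3}$.

The proof of (1) takes place in large degree. Suppose for a moment that $M$, of rank $r$, is represented by linear forms, and that a nonzero form $p$ lies in the spans of both $A$ and $B$. In degree $(L+1)t$, the $Lt$-th powers of the ideals generated by $A$ and by $B$ share all multiples of $p^{Lt}$. For fixed $L$, these form a space of dimension of order $t^{r-1}$. For a tropical ideal the form $p$ makes no sense, but the size of this overlap can still be expressed through ranks of sets of monomials. We show that an overlap of order $t^{r-1}$ occurs for every $L$ if the flats meet after projection, and fails to occur for some $L$ if they do not meet in an extension.

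\section{Preliminaries on tropical ideals and Bergman fans}\label{sec:basics}

Let $\Rbar=(\RR\cup\{\infty\},\min,+)$ and $\BB=\{0,\infty\}$. An ideal $I$ in a polynomial or Laurent polynomial semiring in $x_1,\dots,x_n$ over $\Rbar$ or $\BB$ is a {\bf tropical ideal} if, for each finite set of monomials, the elements of $I$ supported on that set are the vectors of a valuated matroid. For $w\in\RR^n$, the initial form $\inn_w f$ is the sum, with coefficients in $\BB$, of the monomials at which the minimum $f(w)$ is attained. The initial forms of the elements of $I$ make up the initial ideal $\inn_w I$. The {\bf variety} $V(I)$ is the set of $w\in\RR^n$ for which $\inn_wI$ contains no monomial.

We use two results of Maclagan and Rinc\'on. The first is \cite[Theorem 5.9]{MR}. For the second, see \cite[Section 2]{MR2} and \cite[Proposition 2.10]{DR}.

\begin{theorem}\label{thm:MR}
Let $I$ be a tropical ideal.
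\begin{enumerate}
\item There are finitely many $f_1,\dots,f_k\in I$, called a tropical basis, such that for every $w\in\RR^n\setminus V(I)$ some $\inn_wf_i$ is a monomial.
\item For $w\in V(I)$, the ideal generated by $\inn_wI$ in $\BB[x_1^{\pm1},\dots,x_n^{\pm1}]$ is a tropical ideal. Its variety is the star of $V(I)$ at $w$, that is, the set of $v$ with $w+\varepsilon v\in V(I)$ for all small $\varepsilon>0$.
\end{enumerate}
\end{theorem}

Let $\mon$ be the group of Laurent monomials. If $J\subseteq\BB[x_1^{\pm1},\dots,x_n^{\pm1}]$ is a tropical ideal, then the supports of its elements are the finite unions of circuits of a finitary matroid on $\mon$. We write $\rho_J(X)$ for the rank of a finite set $X\subseteq\mon$ in this matroid. As $J$ is an ideal, $\rho_J(zX)=\rho_J(X)$ for all $z\in\mon$.

Throughout, $M$ is a loopless matroid of rank $r$ on $E=\{1,\dots,n\}$, with rank function $\rk$ and closure operator $\cl$. As a set, its {\bf Bergman fan} \cite{AK} is
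\[
\B(M)=\{w\in\RR^n : \{i: w_i\geq\lambda\}\text{ is a flat for every }\lambda\in\RR\}.
\]
We record three standard properties.

\begin{lemma}\label{lm:bergman}
\leavevmode
\begin{enumerate}
\item If $j\in\cl(A)$ and $w\in\B(M)$, then $w_j\geq\min_{i\in A}w_i$.
\item For each basis $K$, the coordinate projection $\B(M)\to\RR^K$ is onto.
\item The star of $\B(M)$ at the indicator vector $\mathbf e_F$ of a flat $F$ is $\B(M|F\oplus M/F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first is immediate. For the second, lift $v\in\RR^K$ by letting $w_j$ be the largest $\lambda$ with $j\in\cl\{i\in K:v_i\geq\lambda\}$. For the third, when $\varepsilon>0$ is small, the superlevel sets of $\mathbf e_F+\varepsilon v$ are those of $v|_F$ together with the unions of $F$ with those of $v|_{E\setminus F}$.
\end{proof}

The weights on $V(I)$ are defined in \cite[Section 2]{DR}. They enter only in part (2) of Theorem~\ref{thm:main}, through the following result. It combines \cite[Proposition 5.7]{DR} with the reduction to a homogeneous saturated ideal that opens the proof of \cite[Theorem 5.2]{DR}.

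\begin{proposition}[\cite{DR}]\label{pro:DR}
Suppose that $\B(M)$, with all weights $1$, is the variety of a tropical ideal, up to refinement. Then there is a tropical ideal $J\subseteq\BB[x_1^{\pm1},\dots,x_n^{\pm1}]$ with $V(J)=\B(M)$ whose matroid restricts to $M$ on $\{x_1,\dots,x_n\}$.
\end{proposition}

\section{Monomial rank functions}\label{sec:rank}

In this section we find a substitute for Proposition~\ref{pro:DR} that holds for all weights. The price is that the matroid on $\mon$ becomes a polymatroid.

A {\bf polymatroid} is an increasing submodular real function $\rho$ on the finite subsets of a set, with $\rho(\emptyset)=0$. We write $\rho(X\mid Y)=\rho(X\cup Y)-\rho(Y)$ and
\[
\lc(X,Y\mid Z)=\rho(X\cup Z)+\rho(Y\cup Z)-\rho(X\cup Y\cup Z)-\rho(Z),
\]
omitting $Z$ when it is empty. For $\rho=\rk$ we write $\lc_M$. By submodularity, $\lc(X,Y\mid Z)$ is nonnegative and increasing in $X$ and in $Y$. It obeys the chain rule $\lc(X,Y\cup W)=\lc(X,W)+\lc(X,Y\mid W)$.

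We say that $Y$ {\bf spans} $X$ if $\rho(X\mid Y)=0$. This relation is transitive and compatible with unions. We write $X\sim Y$ if each of $X,Y$ spans the other. Such sets may be exchanged in any argument of $\rho$ or $\lc$.

We identify $i\in E$ with $x_i\in\mon$. For $X,Y\subseteq\mon$ put $XY=\{xy:x\in X,\ y\in Y\}$, and let $X^d$ be the $d$-fold product, with $X^0=\{1\}$. Thus for $F\subseteq E$, the set $F^aE^b$ consists of the ordinary monomials $u$ of degree $a+b$ whose degree $\deg_Fu$ in the variables of $F$ is at least $a$.

\begin{definition}\label{def:mrf}
A {\bf monomial rank function} for $M$ is a polymatroid $\rho$ on $\mon$ such that
\begin{enumerate}
\item[(R1)] $\rho(zX)=\rho(X)$ for all $z\in\mon$ and all $X$;
\item[(R2)] every $A\subseteq E$ spans $\cl(A)$;
\item[(R3)] $\rho(X)\geq|X|$ if the variables occurring in $X$ are independent in $M$.
\end{enumerate}
It is {\bf exact} if equality always holds in (R3).
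\end{definition}

By (R1), if $Y$ spans $X$ then $YZ$ spans $XZ$ for every finite $Z$. We use this constantly. An exact monomial rank function agrees with $\rk$ on the subsets of $E$.

The next lemma is a tropical counterpart of the criterion for integral dependence in terms of a finitely generated faithful module. Its proof moves lattice points into a large convex body, in the spirit of Bieri and Strebel \cite{BS}; compare also the tropical Nullstellensatz of Grigoriev and Podolskii \cite{GP}.

\begin{lemma}\label{lm:thicken}
Let $J\subseteq\BB[x_1^{\pm1},\dots,x_n^{\pm1}]$ be a tropical ideal, and let $P\subseteq\mon$ be finite and nonempty. Suppose that no $w\in V(J)$ gives positive weight to all monomials in $P$. Then there is a finite nonempty $T\subseteq\mon$ such that $TP$ spans $T$ with respect to $\rho_J$.
\end{lemma}

\begin{proof}
In this proof we identify $\mon$ with $\ZZ^n$ and write it additively. For each $f$ in a tropical basis of $J$ and each $u\in\supp f$, the set $(\supp f\setminus\{u\})-u$ spans $\{0\}$. Let $\mathcal Q$ be the finite collection of these sets. Every $w\notin V(J)$ is strictly positive on some $Q\in\mathcal Q$.

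Let $\Gamma\subseteq\ZZ^n$ be a finite set containing $P$, every $Q\in\mathcal Q$, and the standard basis. Let $\mathcal W$ be the set of primitive integral inner facet normals of the zonotope $\Pi=\sum_{q\in\Gamma}[-q,q]$. Put $N=|\mathcal W|$ and $R=\max\{|w\cdot q|:w\in\mathcal W,\ q\in\Gamma\}$. Choose integers $L$ and $t$ with $2^{L-R}>2N$ and $t>R+NL$. Then $t\Pi$ is defined by the inequalities
\[
\delta_w(z):=w\cdot z+t\sum_{q\in\Gamma}|w\cdot q|\geq0\qquad(w\in\mathcal W).
\]
Set $T=t\Pi\cap\ZZ^n$ and $\Phi(z)=\sum_{w\in\mathcal W}2^{-\delta_w(z)}$. We show that each $z\in T$ either lies in $T+P$ or is spanned by points of $T$ at which $\Phi$ is smaller. Since $T$ is finite, the lemma then follows by induction.

Fix $z\in T$. One of the $N+1$ intervals $(R+jL,R+(j+1)L]$ with $0\leq j\leq N$ contains none of the numbers $\delta_w(z)$. So there is $\theta\in[R,R+NL]$ such that each $w\in\mathcal W$ is either \emph{near}, meaning $\delta_w(z)\leq\theta$, or \emph{far}, meaning $\delta_w(z)>\theta+L$. If $w$ is far, then $\delta_w(z\pm q)>\theta+L-R>0$ for all $q\in\Gamma$.

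Two near normals never take opposite strict signs on an element of $\Gamma$. To see this, write $z=\sum_q\lambda_qq$ with $|\lambda_q|\leq t$. Then $\delta_w(z)$ is the sum of the nonnegative terms $\lambda_q\,w\cdot q+t|w\cdot q|$. If $w\cdot q>0>w'\cdot q$, it follows that
\[
\delta_w(z)+\delta_{w'}(z)\geq(t+\lambda_q)+(t-\lambda_q)>2\theta,
\]
so $w$ and $w'$ are not both near.

Let $w^*$ be the sum of the near normals, taken to be $0$ if there are none. If $w^*\cdot p\leq0$ for some $p\in P$, then $w\cdot p\leq0$ for all near $w$. Hence $z-p\in T$, and $z\in T+P$.

Otherwise $w^*$ is positive on $P$, so $w^*\notin V(J)$, and $w^*$ is positive on some $Q\in\mathcal Q$. Let $q\in Q$. Then $w\cdot q\geq0$ for all near $w$, and $w\cdot q\geq1$ for at least one of them. Hence $z+q\in T$, and
\[
\Phi(z+q)-\Phi(z)\leq-2^{-\theta-1}+N2^{-\theta-L+R}<0.
\]
As $z+Q$ spans $\{z\}$, we are done.
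\end{proof}

\begin{proposition}\label{pro:mrf}
Let $I$ be a tropical ideal with $V(I)=\B(M)$ as sets. Then every loopless minor of $M$ has a monomial rank function. If all weights of $V(I)$ are $1$, then $M$ has an exact one.
\end{proposition}

\begin{proof}
A loopless minor of $M$ is a restriction of $M/F$ for some flat $F$, and hence a restriction of $M'=M|F\oplus M/F$. Monomial rank functions pass to restrictions, so it suffices to find one for $M'$. By Theorem~\ref{thm:MR}(2) and Lemma~\ref{lm:bergman}(3), there is a tropical ideal $J\subseteq\BB[x_1^{\pm1},\dots,x_n^{\pm1}]$ with $V(J)=\B(M')$.

The function $\rho_J$ satisfies (R1). It also satisfies (R3). Otherwise $J$ contains a polynomial $f\neq\infty$ in the variables of a basis $K$ of $M'$. A general $v\in\RR^K$ makes $\inn_vf$ a monomial, and by Lemma~\ref{lm:bergman}(2) it lifts to a point of $V(J)$, a contradiction.

For each pair $(A,j)$ with $j$ in the closure of $A$ in $M'$, the set $P=x_j^{-1}A$ satisfies the hypothesis of Lemma~\ref{lm:thicken}, by Lemma~\ref{lm:bergman}(1). We obtain a finite nonempty set $T_{A,j}$ such that $T_{A,j}A$ spans $T_{A,j}x_j$. Let $T$ be the product of all the sets $T_{A,j}$, and define
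\[
\rho(X)=\rho_J(TX).
\]
This is a polymatroid satisfying (R1). It satisfies (R2) because $TA$ spans $Tx_j$ for each pair $(A,j)$, and (R3) because $\rho\geq\rho_J$.

If all weights are $1$, take $J$ from Proposition~\ref{pro:DR} instead. Then $\rho_J$ itself satisfies (R1)--(R3) for $M$. It is exact because it is the rank function of a matroid.
\end{proof}

A monomial rank function need not be exact, but on large sets in independent variables it is nearly proportional to cardinality. This follows from the familiar argument that computes the entropy of a stationary random field by conditioning on the past. Let $\Lambda\subseteq\mon$ be a subgroup of rank $k$. Call a sequence $(X_t)_{t\geq1}$ of finite sets {\bf regular} for $\Lambda$ if each $X_t$ lies in a coset of $\Lambda$, if $|X_t|=O(t^k)$, and if $|zX_t\setminus X_t|=o(t^k)$ for each $z\in\Lambda$.

\begin{lemma}\label{lm:density}
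Let $\rho$ be a polymatroid on $\mon$ satisfying \textup{(R1)}. There is a constant $\kappa\geq0$, depending only on $\rho$ and $\Lambda$, such that $\rho(X_t)=\kappa|X_t|+o(t^k)$ for every sequence that is regular for $\Lambda$.
\end{lemma}

\begin{proof}
Fix a total order on $\Lambda$ compatible with multiplication. It induces an order on each coset. Let $\kappa$ be the infimum of $\rho(\{1\}\mid Y)$ over all finite sets $Y\subseteq\{y\in\Lambda:y<1\}$. We have
\[
\rho(X_t)=\sum_{u\in X_t}\rho\bigl(\{u\}\mid\{v\in X_t:v<u\}\bigr),
\]
and by (R1) each term lies between $\kappa$ and $\rho(\{1\})$. Given $\varepsilon>0$, choose $Y$ as above with $\rho(\{1\}\mid Y)\leq\kappa+\varepsilon$. The term indexed by $u$ is at most $\kappa+\varepsilon$ whenever $uY\subseteq X_t$. By regularity, this fails for only $o(t^k)$ elements $u$.
\end{proof}

\section{Extensions of matroids}\label{sec:ext}

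Flats $F,G$ of $M$ form a {\bf modular pair} if $\lc_M(F,G\mid F\cap G)=0$. A {\bf modular cut} is a family of flats that is closed under passing to larger flats and under intersecting modular pairs. In a single-element extension of $M$, the flats whose closure contains the new element form a modular cut. By a theorem of Crapo every modular cut arises in this way; see \cite[Section 7.2]{Oxley}. The new element is a loop exactly when the cut contains $\emptyset$. Applying this to the smallest modular cut containing two given flats gives the following.

\begin{lemma}\label{lm:cut}
Flats $F,G$ fail to meet in an extension if and only if there is a sequence of flats $H_1=F,\ H_2=G,\ H_3,\dots,H_\ell=\emptyset$ in which each $H_i$ with $i\geq3$ contains an earlier term or is the intersection of a modular pair of earlier terms.
\end{lemma}

\begin{example}\label{ex:vamos}
The ground set of $V_8$ is the union of four disjoint pairs $A,B,C,D$. Its bases are all four-element sets other than $A\cup B$, $A\cup C$, $B\cup C$, $A\cup D$ and $B\cup D$. Write $C=\{c,c'\}$. Then $c\notin\cl(A\cup B)$, and $c'$ lies in $\cl(A\cup\{c\})$ and in $\cl(B\cup\{c\})$ but not in $\cl\{c\}$. So $A$ and $B$ meet after projection. They do not meet in an extension, as the sequence
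\[
A,\quad B,\quad A\cup C,\quad B\cup C,\quad C,\quad A\cup D,\quad B\cup D,\quad D,\quad\emptyset
\]
shows.
\end{example}

In the same way, if three lines are pairwise coplanar but do not lie in one plane, then any two of them meet after projection. This is the situation treated by Ingleton and Main \cite{IM} for algebraic matroids. Dress and Lov\'asz \cite{DL} generalised their lemma to flats of any rank.

We also need extensions of polymatroids. An {\bf excess function} for a polymatroid $\rho$ is a nonnegative decreasing set function $\varphi$ such that $\rho+\varphi$ is increasing and submodular. The basic example is $\varphi(Y)=\rho(W\mid Y)$, for a set $W$ in an extension of $\rho$. The next inequality, and its use in deriving Ingleton's inequality, are standard in information theory; see \cite{HRSV}.

\begin{lemma}\label{lm:excess}
Every excess function satisfies $\varphi(Z)\leq\varphi(X)+\varphi(Y)+\lc(X,Y\mid Z)$.
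\end{lemma}

\begin{proof}
The function $\psi=\rho+\varphi$ satisfies $\psi(Z)+\psi(X\cup Y\cup Z)\leq\psi(X\cup Z)+\psi(Y\cup Z)$. This says that
\[
\varphi(Z)+\varphi(X\cup Y\cup Z)\leq\varphi(X\cup Z)+\varphi(Y\cup Z)+\lc(X,Y\mid Z).
\]
Now use that $\varphi$ is nonnegative and decreasing.
\end{proof}

{\bf Ingleton's inequality} \cite{Ing} is the statement that
\begin{equation}\label{eq:ingleton}
\lc_M(A,B)\leq\lc_M(A,B\mid C)+\lc_M(A,B\mid D)+\lc_M(C,D)
\end{equation}
for all $A,B,C,D\subseteq E$; it suffices to check it on flats. Flats $A,B$ have a {\bf common information} if there is an excess function $\varphi$ for $\rk$ with $\varphi(A)=\varphi(B)=0$ and $\varphi(\emptyset)\geq\lc_M(A,B)$.

\begin{lemma}\label{lm:ci}
Let $A,B$ be flats of $M$.
\begin{enumerate}
\item If $A,B$ have a common information, then \eqref{eq:ingleton} holds for all $C,D$. If moreover $\lc_M(A,B)>0$, then $A,B$ meet in an extension.
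\item If $A\cup B=E$, then $A,B$ have a common information.
\item There is a flat $F\supseteq A$ with $\rk(F\cup B)=r$ and $\lc_M(F,B)=\lc_M(A,B)$, such that if $F,B$ have a common information, or meet in an extension, then the same is true of $A,B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lemma~\ref{lm:excess} gives $\varphi(\emptyset)\leq\varphi(C)+\varphi(D)+\lc_M(C,D)$, as well as $\varphi(C)\leq\lc_M(A,B\mid C)$ and $\varphi(D)\leq\lc_M(A,B\mid D)$. This proves \eqref{eq:ingleton}. By the same lemma, the flats on which $\varphi$ vanishes form a modular cut. It contains $A$ and $B$, and it omits $\emptyset$ if $\lc_M(A,B)>0$.

(2) Take $\varphi(Y)=\lc_M(A,B\mid Y)=\rk(A\cup Y)+\rk(B\cup Y)-\rk(Y)-r$. Adding $y\in A$ to $Y$ changes $\varphi$ by $\rk(\{y\}\mid B\cup Y)-\rk(\{y\}\mid Y)\leq0$, and similarly for $y\in B$. So $\varphi$ is decreasing. The other conditions are clear.

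(3) Let $C$ be a basis of $M/(A\cup B)$ and $F=\cl(A\cup C)$. Then $\rk(F)=\rk(A)+|C|$ and $\rk(F\cup B)=r=\rk(A\cup B)+|C|$. Hence $\lc_M(F,B)=\lc_M(A,B)$ and $\lc_M(F,A\cup B\mid A)=0$. By Lemma~\ref{lm:excess}, an excess function that vanishes on $F$ and $B$ vanishes on $A$. Apply this to a common information, or to $\varphi(Y)=\rk(\{p\}\mid Y)$ for the new element $p$ of an extension.
\end{proof}

\section{An Ingleton--Main lemma for tropical ideals}\label{sec:main}

We can now turn to the main result.

\begin{theorem}\label{thm:main}
Let $M$ be a loopless matroid, and let $I$ be a tropical ideal with $V(I)=\B(M)$ as sets.
\begin{enumerate}
\item In every loopless minor of $M$, any two flats that meet after projection meet in an extension.
\item If all weights of $V(I)$ are $1$, then any two flats $A,B$ of $M$ with $\rk(A)+\rk(B)>\rk(A\cup B)$ meet in an extension, and $M$ satisfies Ingleton's inequality.
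\end{enumerate}
In particular, $M$ has no minor isomorphic to $V_8$. Thus neither $\B(V_8)$ nor $\B(V_8\oplus U_{2,3})$ is the variety of a tropical ideal for any choice of weights.
\end{theorem}

In the four statements that prepare the proof, $M$ is any loopless matroid of rank $r$ with a monomial rank function $\rho$. The integer $t$ tends to infinity. The exponents $a,b,d,m$ are nonnegative integers that may depend on $t$ and are $O(t)$. We call a quantity {\bf negligible} if it is $o(t^{r-1})$ and, in case $\rho$ is exact, equal to zero.

\begin{lemma}\label{lm:three}
Let $F,G$ be flats. The following quantities are negligible:
\begin{enumerate}
\item $\lc\bigl(F^{a+b}E^b,\ G^{a+b}E^b\mid(F\cap G)^aE^{2b}\bigr)$, if $F,G$ is a modular pair;
\item $\lc\bigl(F^aE^{b+m},\ x_c^mE^{a+b}\mid x_c^mF^aE^b\bigr)$, if $c\in E\setminus F$;
\item $\lc\bigl(F^aE^a,\ G^aE^a\mid F^aG^a\bigr)$, if $\rk(F\cup G)=r$.
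\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be a basis of $M$. By a \emph{region} we mean a subset of $K^d$ defined by a fixed Boolean combination of lower bounds on functions $\deg_H$ with $H\subseteq E$, where the bounds may depend on $t$. Regions are regular for the group $\Lambda$ of Laurent monomials of degree zero in $K$, which has rank $r-1$. Indeed, a fixed $z\in\Lambda$ moves a point out of a region only if that point is within bounded distance of one of boundedly many hyperplanes in the affine span of the simplex $K^d$, and there are $O(t^{r-2})$ such points. By Lemma~\ref{lm:density}, regions $X,Y,Z\subseteq K^d$ therefore satisfy
\[
\lc(X,Y\mid Z)=\kappa\,|(X\cap Y)\setminus Z|+o(t^{r-1}).
\]
If $\rho$ is exact, this holds with $\kappa=1$ and no error term. Hence
\begin{equation}\label{eq:regions}
\lc(X,Y\mid Z)\text{ is negligible for regions with }X\cap Y\subseteq Z.
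\end{equation}
Moreover, if $K$ contains a basis of a flat $H$, then (R1) and (R2) give
\begin{equation}\label{eq:adapted}
H^aE^b\sim(K\cap H)^aK^b=\{u\in K^{a+b}:\deg_Hu\geq a\}.
\end{equation}

(1) Since the pair is modular, we can choose $K$ to contain bases of $F$, $G$ and $F\cap G$. A monomial of degree $a+2b$ with $\deg_F\geq a+b$ and $\deg_G\geq a+b$ has $\deg_{F\cap G}\geq a$. Now apply \eqref{eq:adapted} and \eqref{eq:regions}.

(2) Choose $K$ to contain $c$ and a basis of $F$. The three sets are equivalent to the regions of $K^{a+b+m}$ given by $\deg_F\geq a$, by $\deg_{\{c\}}\geq m$, and by both conditions together. Apply \eqref{eq:regions}.

(3) Choose $K=K_1\sqcup K_2$ with $K_2$ a basis of $G$ and $K_1\subseteq F$. Put $X=F^aE^a$, $Y=G^aE^a$, $W=F^aG^a$ and $Z=\{u\in K^{2a}:\deg_Gu<a\}$. Then $W\subseteq Y$ and $Z\subseteq X$.

We claim that $W\cup Z$ spans every set $F^lK_1^iK_2^j$ with $l+i+j=2a$ and $j\leq a$. If $j=a$, the set lies in $W$. If $j<a$ and $l=0$, it lies in $Z$. If $j<a$ and $l>0$, then, as $K$ spans $F$, it is spanned by
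\[
F^{l-1}K_1^{i+1}K_2^j\ \cup\ F^{l-1}K_1^iK_2^{j+1}.
\]
The claim follows by induction on $l$. The case $l=a$ shows that $W\cup Z$ spans $F^aK^a\sim X$. Therefore
\[
\lc(X,Y\mid W)=\rho(X\mid W)-\rho(X\mid Y)\leq\rho(Z)-\rho(Z\mid Y)=\lc(Z,Y).
\]
By \eqref{eq:adapted} we have $Y\sim K^{2a}\setminus Z$, so the right-hand side is negligible by \eqref{eq:regions}.
\end{proof}

By part (3), the set $F^aG^a$ accounts for the whole overlap of $F^aE^a$ and $G^aE^a$. In degrees below $2a$ there may be no monomials that play this role. The next lemma gets around this by multiplying with a power of a variable outside $F\cup G$. Products of two different flats also drive the degree-two arguments of \cite{DR,Nak}, and extensions of a matroid are extracted from its tensor products in \cite{Skew}.

\begin{lemma}\label{lm:key}
Let $F,G$ be flats with $\rk(F\cup G)=r$ and $F\cup G\neq E$, and let $a\geq b$. There is an excess function $\varphi$ for the restriction of $\rho$ to $E^{a+b}$ such that $\varphi(F^aE^b)$ and $\varphi(G^aE^b)$ are negligible, and
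\[
\lc(F^aE^b,G^aE^b)\leq\varphi(\emptyset)+\eta
\]
with $\eta$ negligible.
\end{lemma}

\begin{proof}
Choose $c\in E\setminus(F\cup G)$, and put $z=x_c^{a-b}$ and $W=F^aG^a$. For $Y\subseteq E^{a+b}$ define
\[
\varphi(Y)=\lc(W,zE^{a+b}\mid zY)=\rho(W\mid zY)-\rho(W\mid zE^{a+b}).
\]
This is nonnegative and decreasing. By (R1), $\rho(Y)+\varphi(Y)$ differs from $\rho(W\cup zY)$ by a quantity independent of $Y$. So $\varphi$ is an excess function. Since $W\subseteq F^aE^a$, we have
\[
\varphi(F^aE^b)\leq\lc(F^aE^a,zE^{a+b}\mid zF^aE^b),
\]
which is negligible by Lemma~\ref{lm:three}(2). The same holds for $G$.

Finally, put $X=zF^aE^b\subseteq F^aE^a$ and $X'=zG^aE^b\subseteq G^aE^a$. By (R1), the chain rule and monotonicity,
\begin{align*}
\lc(F^aE^b,G^aE^b)=\lc(X,X')&\leq\lc(X,W)+\lc(X,X'\mid W)\\
&\leq\varphi(\emptyset)+\lc(F^aE^a,G^aE^a\mid W).
\end{align*}
The last term is negligible by Lemma~\ref{lm:three}(3).
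\end{proof}

We now prove the two opposing estimates described in the introduction.

\begin{proposition}\label{pro:upper}
Let $A,B$ be flats with $\lc_M(A,B)>0$ that do not meet in an extension. Then there is a positive integer $L$ such that
\[
\lc(A^{Lt}E^t,B^{Lt}E^t)=o(t^{r-1}).
\]
\end{proposition}

\begin{proof}
Take $F\supseteq A$ as in Lemma~\ref{lm:ci}(3). Then $F,B$ do not meet in an extension, and $\lc_M(F,B)>0$. By parts (1) and (2) of that lemma, $F\cup B\neq E$. Let $H_1=F,\ H_2=B,\dots,H_\ell=\emptyset$ be a sequence as in Lemma~\ref{lm:cut}. Put $L=2^\ell$ and $d=(L+1)t$. Let $\varphi$ be given by Lemma~\ref{lm:key} for the flats $F,B$ and the exponents $a=Lt$ and $b=t$. Set
\[
Y_i=H_i^{\,d-2^it}E^{2^it}\subseteq E^d\qquad(1\leq i\leq\ell).
\]
We show by induction on $i$ that $\varphi(Y_i)$ is negligible.

For $i=1,2$ this holds because $Y_1\supseteq F^{Lt}E^t$ and $Y_2\supseteq B^{Lt}E^t$. If $H_i\supseteq H_j$ with $j<i$, it holds because $Y_i\supseteq Y_j$. Otherwise $H_i=H_j\cap H_k$ for a modular pair with $j,k<i$. Put $m=2^{i-1}t$. The sets $H_j^{d-m}E^m$ and $H_k^{d-m}E^m$ contain $Y_j$ and $Y_k$, respectively, so Lemma~\ref{lm:excess} gives
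\[
\varphi(Y_i)\leq\varphi(Y_j)+\varphi(Y_k)+\lc(H_j^{d-m}E^m,H_k^{d-m}E^m\mid Y_i).
\]
The last term is negligible by Lemma~\ref{lm:three}(1). This completes the induction.

Since $H_\ell=\emptyset$ and $d-2^\ell t=t>0$, the set $Y_\ell$ is empty. So $\varphi(\emptyset)$ is negligible, and by Lemma~\ref{lm:key} so is $\lc(F^{Lt}E^t,B^{Lt}E^t)$. As $A\subseteq F$, the proposition follows.
\end{proof}

\begin{proposition}\label{pro:lower}
Let $A,B$ be disjoint flats that meet after projection. Then for every positive integer $L$,
\[
\limsup_{t\to\infty}\ t^{-(r-1)}\,\lc(A^{Lt}E^t,B^{Lt}E^t)>0.
\]
\end{proposition}

The proof imitates a transcendental extension of the ground field. Multiplying by a very large box of monomials in certain ratios of variables makes those ratios behave like scalars, and then one of the variables behaves like a common point of $A$ and $B$. We then shrink the box and show that a proportional part of the overlap survives.

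\begin{proof}
Put $S=A\cup B$ and $q=\rk(S)$. Choose $C$ with $\rk(S\cup C)=q+\rk(C)$ and an element
\[
e\in\bigl(\cl(A\cup C)\cap\cl(B\cup C)\bigr)\setminus\cl(C).
\]
We may replace $C$ by a maximal independent subset, and then enlarge it to a basis of $M/S$. The set $D=C\cup\{e\}$ stays independent, because before the enlargement it lies in $\cl(S\cup C)$, and the added elements are independent over that flat. Put $s=|C|=r-q$. We have $s\geq1$ because $A\cap B=\emptyset$. Choose a basis $K$ of $M|S$, and a set $K'\subseteq S$ of size $q-1$ that completes $D$ to a basis of $M$.

Put $h=L(s+1)$ and $a=ht$, and define
\[
X=A^aS^t,\qquad Y=B^aS^t,\qquad
Q_m=\Bigl\{\prod_{i\in C}(x_i/x_e)^{u_i}:0\leq u_i<m\Bigr\}.
\]

\smallskip
\noindent\emph{Step 1. There are an integer $k\geq1$ and a constant $\gamma>0$ such that}
\begin{equation}\label{eq:bigbox}
\lc(XQ_{kt},YQ_{kt})\geq\gamma t^{r-1}\quad\text{for all }t\geq1.
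\end{equation}

For $u\in D^m$, the monomial $x_eu$ is spanned by $Au\cup Cu$, and the monomials in $Cu$ have smaller degree in $x_e$. By induction on that degree, $D^{m+1}$ is spanned by $AD^m\cup C^{m+1}$. Iterating, we find for all $N,j\geq0$ that
\begin{equation}\label{eq:reduce}
D^{N+j}\quad\text{is spanned by}\quad A^jD^N\ \cup\ \bigcup_{0\leq i<j}A^iC^{N+j-i}.
\end{equation}
The same holds with $B$ in place of $A$. Take $N=kt-1$, with $k$ still to be chosen, and set
\[
Z=\bigcup_{j=0}^{t}(K')^jD^{N+a+t-j},\qquad
R=\bigcup_{i=0}^{a+t}S^iC^{N+a+t-i}.
\]
By \eqref{eq:reduce}, each of $XD^N\cup R$ and $YD^N\cup R$ spans $Z$. Apply Lemma~\ref{lm:excess} to the excess function $\rho(Z\mid\cdot\,)$, and use $D^N\subseteq x_e^NQ_{kt}$. This gives
\[
\lc(XQ_{kt},YQ_{kt})\geq\lc(XD^N,YD^N)\geq\rho(Z)-2\rho(R).
\]
The monomials in $Z$ involve only the basis $D\cup K'$, so by (R3)
\[
\rho(Z)\geq|Z|\geq\binom{t+q-1}{q-1}\binom{N+s}{s}\geq\frac{k^s}{(q-1)!\,s!}\,t^{r-1}.
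\]
The set $R$ is spanned by $\bigcup_{i\leq a+t}K^iC^{N+a+t-i}$, which has at most $(a+t+1)^q(N+a+t+1)^{s-1}$ elements. Hence
\[
\rho(R)\leq\rho(\{1\})\,(h+2)^q(k+h+1)^{s-1}\,t^{r-1}.
\]
The coefficient of $t^{r-1}$ has degree $s$ in $k$ in the first bound, and degree $s-1$ in the second. So \eqref{eq:bigbox} holds for a sufficiently large $k$, which we now fix.

\smallskip
\noindent\emph{Step 2. We replace $Q_{kt}$ by $Q_t$.}

The box $Q_{kt}$ is the union of $k^s$ translates $z_1Q_t,\dots,z_{k^s}Q_t$. For finite $U\subseteq\mon$ put
\[
\Delta(U)=k^s\rho(UQ_t)-\rho(UQ_{kt})
=\sum_{i=1}^{k^s}\lc\Bigl(z_iUQ_t,\ \bigcup_{j<i}z_jUQ_t\Bigr),
\]
where the sum telescopes by (R1). The second expression shows that $\Delta$ is nonnegative and increasing in $U$. Since $X\cup Y\subseteq S^{a+t}\sim K^{a+t}$, we get
\begin{equation}\label{eq:smallbox}
\begin{aligned}
k^s\,\lc(XQ_t,YQ_t)&=\lc(XQ_{kt},YQ_{kt})+\Delta(X)+\Delta(Y)-\Delta(X\cup Y)\\
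&\geq\gamma t^{r-1}-\Delta(K^{a+t}).
\end{aligned}
\end{equation}

Let $\Lambda_1$ be the group of Laurent monomials of degree zero in $K$, and let $\Lambda_2$ be the group generated by the $x_i/x_e$ with $i\in C$. As $C$ is disjoint from $K\cup\{e\}$, the product $\Lambda=\Lambda_1\Lambda_2$ is direct, of rank $(q-1)+s=r-1$. In these coordinates, each of $K^{a+t}Q_t$ and $K^{a+t}Q_{kt}$ is the product of a lattice simplex and a lattice cube, with sides $O(t)$. Both are therefore regular for $\Lambda$, and the second has exactly $k^s$ times as many elements as the first. Lemma~\ref{lm:density} gives $\Delta(K^{a+t})=o(t^{r-1})$.

Finally, put $t'=(s+1)t$, so that $a=Lt'$. From $x_e^{st}Q_t\subseteq E^{st}$ we get $x_e^{st}XQ_t\subseteq A^{Lt'}E^{t'}$ and $x_e^{st}YQ_t\subseteq B^{Lt'}E^{t'}$. By \eqref{eq:smallbox},
\[
\lc(A^{Lt'}E^{t'},B^{Lt'}E^{t'})\geq\gamma k^{-s}t^{r-1}-o(t^{r-1}),
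\]
and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) Fix a loopless minor of $M$. It has a monomial rank function by Proposition~\ref{pro:mrf}, so the preceding results apply to it. Let $A,B$ be flats of this minor that meet after projection, and let $C$ be a set witnessing this. Contracting $C$ does not change the ranks of subsets of $A\cup B$, and in the contraction the closures of $A$ and $B$ share a non-loop. Hence $\rk(A)+\rk(B)>\rk(A\cup B)$.

If $A\cap B\neq\emptyset$, add an element parallel to a common element. If $A\cap B=\emptyset$, then Proposition~\ref{pro:lower} shows that the conclusion of Proposition~\ref{pro:upper} fails for every $L$. In both cases $A$ and $B$ meet in an extension.

(2) By Proposition~\ref{pro:mrf}, $M$ has an exact monomial rank function $\rho$, and $\rho$ agrees with $\rk$ on subsets of $E$. Let $A,B$ be any flats, and take $F\supseteq A$ as in Lemma~\ref{lm:ci}(3). Then $F,B$ have a common information. This is Lemma~\ref{lm:ci}(2) if $F\cup B=E$. Otherwise it is Lemma~\ref{lm:key} with $a=1$ and $b=0$, since negligible quantities now vanish. So $A,B$ have a common information, and both assertions follow from Lemma~\ref{lm:ci}(1).

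The statements about $V_8$ follow from (1) and Example~\ref{ex:vamos}.
\end{proof}

\section{Concluding remarks}

The obstruction in Theorem~\ref{thm:main} is local. By Theorem~\ref{thm:MR}(2), the variety of a tropical ideal has no point at which its star is, as a set, the Bergman fan of a matroid with a $V_8$ minor.

We have not decided whether Ingleton's inequality is necessary for arbitrary weights. Lemma~\ref{lm:key} holds for all weights, but our lower bound on the overlap, Proposition~\ref{pro:lower}, needs the flats to meet after projection. For sparse paving matroids this is enough. Nelson and van der Pol \cite{NP} showed that a sparse paving matroid violating Ingleton's inequality has a rank-four minor on four disjoint pairs in which exactly five of the six unions of two pairs are circuit-hyperplanes. The argument of Example~\ref{ex:vamos} applies to such a minor unchanged.

We have also not extended the general tensor product criterion of \cite{DR} to arbitrary weights. A natural test case is the direct sum of the projective planes of orders $2$ and $3$. Its lattice of flats is modular, so Theorem~\ref{thm:main} says nothing about it. Is its Bergman fan, as a set, the variety of a tropical ideal?

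Finally, for algebraic matroids the Ingleton--Main lemma can be iterated, because the extension can be chosen to be algebraic again. If the extension in Theorem~\ref{thm:main}(1) could be chosen to have a monomial rank function, then the same iteration would be available for tropical ideals.

\end{document}
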